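# Commutative ind-algebras and extensions of irrational unitary vertex operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a simple unitary vertex operator algebra, not assumed to be rational or $C_2$-cofinite. We show that a simple conformal extension $U$ of $V$ is unitary whenever it is a direct sum, finite or infinite, of unitarizable $C_1$-cofinite $V$-modules. The $U$-modules with the same property are then unitarizable, and their invariant sesquilinear forms are positive. The main step is to show that every simple commutative ind-algebra in a unitary braided tensor category has a unitary structure. We also characterize the unitarizability of the summands by conformal weights.

## 0 Introduction

This paper studies how unitarity passes from a vertex operator algebra (VOA) $V$ to an extension $U$. Extensions are always conformal. The VOA $V$ is always simple and unitary, hence of CFT type and self-dual.

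For regular $V$ the question is settled. A regular unitary VOA is **completely unitary** if its modules are unitarizable and the invariant sesquilinear forms $\Lambda$ on the duals of its spaces of intertwining operators are positive. Gui [Gui22] proved that complete unitarity passes to CFT-type unitary extensions. Carpi–Gaudio–Giorgetti–Hillier [CGGH23] showed that simple CFT-type extensions of completely unitary VOAs are automatically unitary. Finally, every simple regular unitary VOA is completely unitary by [OA26]; see also [DRXZ26].

These results use finiteness twice: $V$ has finitely many irreducible modules, and $U$ has finite length over $V$. The introduction of [CGGH23] mentions the guess that any extension is unitary once it is unitarizable as a $V$-module, and notes that no such result is available. In full generality the guess is false (section 3.2). We prove it when the summands of $U$ are $C_1$-cofinite, with neither finiteness assumption.

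### Complete unitarity of discrete extensions

Call a $V$-module **discrete** if it is a direct sum, possibly infinite, of unitarizable $C_1$-cofinite modules.

**Theorem 0.1.** *Let $V$ be a simple unitary VOA, and let $U$ be a simple extension of $V$ which is discrete as a $V$-module.*

*(a) The inner product of $V$ extends to one under which $U$ is a unitary VOA. It is unique up to automorphisms of $U$ fixing $V$ pointwise.*

*(b) Every $U$-module which is discrete over $V$ is unitarizable and is a direct sum of irreducible modules.*

*(c) The forms $\Lambda$ of $U$ among these irreducible modules are positive definite. The modules in (b) of finite length form a unitary braided tensor category, equivalent to that of the finite-length local modules of the algebra associated to $U$.*

In (b) and (c), weight spaces are not required to be finite-dimensional. If $V$ is completely unitary, every $V$-module is discrete, and we recover the extension theorems of [Gui22, CGGH23]. The categorical result behind theorem 0.1 is the following.

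**Theorem 0.2.** *Every simple haploid commutative ind-algebra in a unitary braided tensor category has a unitary structure. Any unitary structure on a subalgebra extends to it.*

For algebras of finite length, existence is due to [CGGH23]. For the representation category of a compact Lie group, it reduces to the classical theorems of Matsushima and Cartan. Such ind-algebras, and extensions of the Virasoro VOA $L(1,0)$, are studied in [CGG26]. We show that the general case is built from these two.

Unitarizability of the summands is clearly necessary in theorem 0.1(a). It can be read off from conformal weights. Write $M'$ for the contragredient and $\overline M$ for the conjugate of a module $M$.

**Theorem 0.3.** *Let $M$ be irreducible, with $M$ and $M'$ both $C_1$-cofinite. Then $M$ is unitarizable if and only if, on all tensor products of copies of $M,M',\overline M,\overline{M'}$ together, the real parts of the weights are bounded below and the Jordan blocks of $L_0$ have bounded size.*

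This condition is automatic when $M$ generates a fusion category (corollary 3.1). We do not know whether it is automatic for the summands of every $C_1$-cofinite simple CFT-type extension.

### Outline of the paper

Chapter 1 prepares the unitary tensor category of $V$ and proves theorem 0.3. Its rigidity argument adapts the counting of braids in [EP24, McR26]. Its estimates are modeled on those of [DRXZ26] for $C_2$-cofinite VOAs, and its treatment of adjoints follows [Gui19, Gui22]. Chapter 2 is purely categorical and proves theorem 0.2. Chapter 3 proves theorem 0.1 and gives applications.

## 1 Intertwining operators and tensor categories of unitary $C_1$-cofinite modules

### 1.1 Fusion and adjoint intertwining operators

In this chapter, modules are grading-restricted generalized $V$-modules, and intertwining operators may be logarithmic. Let $C_1(X)$ be the span of all $v_{(-1)}x$ with $\mathrm{wt}\,v>0$, and put $r(X)=\dim X/C_1(X)$. Let $\mathcal C_1$ be the category of modules with $r(X)<\infty$. These modules are finitely generated, and $\mathcal C_1$ is closed under quotients.

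**Theorem 1.1** ([Miy14, Hua25]; see also [McR26] lemma 4.3). *$\mathcal C_1$ is a braided monoidal category with the structure of [HLZ], and $r(X\boxtimes Y)\le r(X)r(Y)$. For any module $T$, the map $\alpha\mapsto\mathcal Y_\alpha=\alpha\mathcal Y_\boxtimes$ identifies $\mathrm{Hom}(X\boxtimes Y,T)$ with the intertwining operators of type $\binom{T}{X\,Y}$. Products and iterates converge absolutely. The equation $\alpha(1\otimes\beta)=\delta(\gamma\otimes1)$ is equivalent to the fusion relation*
$$\mathcal Y_\alpha(a,z)\mathcal Y_\beta(b,\zeta)=\mathcal Y_\delta(\mathcal Y_\gamma(a,z-\zeta)b,\zeta)\qquad(0<z-\zeta<\zeta<z).$$

The coefficients of $\mathcal Y_\boxtimes$ span $X\boxtimes Y$, so $\boxtimes$ preserves surjections. We write $\sigma$ for the braiding and $\kappa_X:X\boxtimes V\to X$ for the right unit. We call $\alpha$ **faithful** if $\mathcal Y_\alpha(a,z)=0$ forces $a=0$.

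A morphism $e:X\boxtimes Y\to V$ corresponds to a module map $X\to Y'$. We call $e$ **perfect** if this map is bijective. Equivalently, the bilinear form $\langle\mathcal Y_e(x,1)y|\Omega\rangle$ is nondegenerate.

On $\overline X$, the VOA acts through its PCT operator. Conjugation is a monoidal functor, because the fusion relation only involves real points. Put $X^\dagger=\overline{X'}$. A unitary structure on $X$ is a positive isomorphism $X\to X^\dagger$.

For $z>0$ put $R_z=e^{zL_1}(e^{-\mathbf i\pi}z^{-2})^{L_0}$. If $\alpha$ has type $\binom{T}{X\,Y}$, its **adjoint** $\alpha^\dagger$ has type $\binom{Y^\dagger}{\overline X\;T^\dagger}$ and is defined by
$$\mathcal Y_{\alpha^\dagger}(R_z\bar a,1/z)=\mathcal Y_\alpha(a,z)^\dagger .$$
One has $\alpha^{\dagger\dagger}=\alpha$. For unitary $M$ we put $e_M=\kappa_M^\dagger:\overline M\boxtimes M\to V$.

### 1.2 Rigidity

**Lemma 1.2.** *Let $X,X^\vee,N\in\mathcal C_1$, let $e:X^\vee\boxtimes X\to V$, and put $\rho=1\otimes e:(X\boxtimes X^\vee)\boxtimes X\to X$. Suppose that $\mathcal Y_\rho(p,z)=1_X$ for some $p\in X\boxtimes X^\vee$. Then no nonzero $y\in X\boxtimes N$ is killed by all $\mathcal Y_{e\otimes1}(x^\vee,z)$.*

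*Proof.* The fusion relation gives $\mathcal Y_{\rho\otimes1}(p,z)=1_{X\boxtimes N}$, and also
$$\mathcal Y_{\rho\otimes1}(\mathcal Y_\boxtimes(x,z-\zeta)x^\vee,\zeta)y=\mathcal Y_\boxtimes(x,z)\mathcal Y_{e\otimes1}(x^\vee,\zeta)y .$$
If the right side always vanishes, then $y=\mathcal Y_{\rho\otimes1}(p,z)y=0$. ∎

Suppose that $X$ is dualizable with evaluation $e$. Then $e'=e\sigma$ is an evaluation of $X^\vee$. The lemma, applied to both with $p=\mathrm{coev}(\Omega)$ and $N=V$, shows that $e$ is perfect. So $X^\vee\cong X'$.

The object $P=X\boxtimes X^\vee$ is an algebra with product $m=1\otimes e\otimes1$. It is self-dual with evaluation $e'm=e'(\rho\otimes1)$. Hence **$e'm$ is perfect and $\rho$ is faithful**.

**Proposition 1.3.** *If $M$ is irreducible and $M,M'\in\mathcal C_1$, then $M$ is dualizable.*

*Proof.* Fix a nonzero $e:M'\boxtimes M\to V$, and define $e',P,\rho,m$ as above. Let $K\subset P$ be the submodule killed by all $\mathcal Y_{e\otimes1}(x',z)$. Then $e\otimes1:M'\boxtimes P\to M'$ factors through $M'\boxtimes(P/K)$.

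Step 1. We show that $e'(K)=0$. Suppose not. Then $P\to V\oplus P/K$ is onto. Put $H_n=\mathrm{Hom}(M^{\boxtimes n}\boxtimes M'^{\boxtimes n},V)$. A morphism to $V$ is determined by its $\Omega$-coefficient, which vanishes on $C_1$. So $\dim H_n\le(r(M)r(M'))^n$. We obtain a contradiction by showing that $\dim H_n\ge n\dim H_{n-1}$.

Let $\sigma_1,\dots,\sigma_{n-1}$ be the braid generators on $M'^{\boxtimes n}$, and put $\tau_k=\sigma_1\cdots\sigma_{k-1}$. Let $E=1\otimes e'\otimes1$ contract the middle pair $P$. Suppose that $\sum_{k=1}^nf_kE\tau_k=0$ with $f_k\in H_{n-1}$, and compose with $\tau_l^{-1}$.

For $k>l$ we have $\tau_k\tau_l^{-1}=\sigma_l^{-1}\cdots\sigma_2^{-1}\tau_k$. So for every $k\ne l$, the braid $\tau_k\tau_l^{-1}$ is a word containing $\sigma_1^{\pm1}$ exactly once. The other generators do not touch $P$. By the hexagon axiom, $(e'\otimes1)(1\otimes\sigma^{\pm1})$ is a multiple of $(e\otimes1)\sigma^{\pm1}_{P,M'}$. Thus the terms with $k\neq l$ factor through $P\to P/K$, while the remaining term is $f_lE$. Surjectivity of $P\to V\oplus P/K$ gives $f_l=0$.

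Step 2. Let $\pi:P\to P'$ correspond to $e'm$, and let $\iota:V\to P'$ be the transpose of $e'$. Since $e'$ is perfect, the annihilator of $\pi(P)$ is $K$. By step 1, $\iota(\Omega)=\pi(p)$ for some $p$. Then $\mathcal Y_{e'm}(p,z)=e'$. As $e'm=e'(\rho\otimes1)$, this gives $\mathcal Y_\rho(p,z)=1_M$.

Lemma 1.2 with $N=M'$ now gives $K=0$. So $\pi$ is onto, and hence bijective. The morphism $\mathrm{coev}=\pi^{-1}\iota$ satisfies the zigzag equation for $M$. The other zigzag composite is a nonzero idempotent in $\mathrm{End}(M')=\mathbb C$. ∎

### 1.3 Boundary estimates and unitarizability

All asymptotics refer to $\epsilon\downarrow0$. For nonzero $X\in\mathcal C_1$, let $g$ be the least real part of a weight. Let $k+1$ be the largest size of a Jordan block of $L_0$ among the weights with real part $g$. Put
$$w_X(\epsilon)=\epsilon^{g}|\log\epsilon|^k .$$

Let $T\in\mathcal C_1$ be unitary. For $\xi,\eta$ in its algebraic completion $\prod_\Delta T_\Delta$, put
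$$\langle\xi|\eta\rangle_\epsilon=\sum_\Delta t^\Delta\langle\xi_\Delta|\eta_\Delta\rangle,\qquad t=(1+\epsilon)^{-1}.$$
Take $\alpha:X\boxtimes Y\to T$ and $\beta:X_1\boxtimes Y_1\to T$, and suppose that
$$\beta^\dagger(1\otimes\alpha)=\rho(f\otimes1),\qquad f:\overline{X_1}\boxtimes X\to Z\in\mathcal C_1,\quad\rho:Z\boxtimes Y\to Y_1^\dagger.\tag{1.1}$$
We may always take $f$ to be the identity. When $\beta=\alpha$, we say that $\alpha$ **has channel** $Z$.

Put $b_\epsilon=t^{-L_0}e^{\epsilon L_1}e^{-\mathbf i\pi L_0}\bar b$, so that $t^{-L_0}R_1\epsilon^{L_0}\bar b=\epsilon^{L_0}b_\epsilon$. The definition of $\beta^\dagger$, conjugation by $t^{L_0}$, and the fusion relation at $(1+\epsilon,1)$ give
$$\big\langle\mathcal Y_\alpha(\epsilon^{L_0}a,1)y\,\big|\,\mathcal Y_\beta(\epsilon^{L_0}b,1)y'\big\rangle_\epsilon=\big\langle t^{L_0}\mathcal Y_\rho\big(\epsilon^{L_0}\mathcal Y_f(b_\epsilon,1)a,1\big)y\,\big|\,y'\big\rangle.\tag{1.2}$$
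The right side is a finite sum of terms $\epsilon^h(\log\epsilon)^j$ times convergent power series, and it is $O(w_Z)$. If $w_Z$ is bounded, it equals
$$\sum_{\mathrm{Re}\,h=0}\epsilon^h\langle\mathcal Y_\rho(u_h,1)y|y'\rangle+o(1),\tag{1.3}$$
where $u_h$ is the weight-$h$ component of $\mathcal Y_f(b_0,1)a$.

Call $\alpha$ **bounded** if $\|\mathcal Y_\alpha(\epsilon^{L_0}a,1)y\|_\epsilon=O(1)$ for all $a,y$. This holds if $\alpha$ has a channel $Z$ with $w_Z$ bounded.

Call $X$ **tame** if $w_X$ is bounded and $L_{-1}$ kills all vectors whose weight has real part $0$. Such vectors are images of $\Omega$ under morphisms $V\to X$ [Li94]. If $Z$ is tame, (1.3) therefore converges to a matrix coefficient of the module map $\mathcal Y_\rho(u_0,1)$.

**Lemma 1.4.** *If $\alpha:X\boxtimes Y\to T$ is faithful and has channel $Z$, then $w_X^2=O(w_Z)$.*

*Proof.* Choose $a$ with $\epsilon^{L_0}a=\epsilon^h(\log\epsilon)^k(a'+o(1))$, where $\mathrm{Re}\,h=g$ and $a'$ is a nonzero eigenvector of $L_0$. Choose $y$ with $\mathcal Y_\alpha(a',1)y\ne0$. A single homogeneous component then bounds $\|\mathcal Y_\alpha(\epsilon^{L_0}a,1)y\|_\epsilon$ below by a positive multiple of $w_X$. Apply (1.2). ∎

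**Lemma 1.5.** *In (1.1), assume that $\alpha,\beta,w_X,w_Z$ are bounded, that $\rho$ is faithful, and that $\tau f$ is perfect for some $\tau:Z\to V$. Then:*

*(a) For each $a\ne0$ there is $y$ such that $\|\mathcal Y_\alpha(\epsilon^{L_0}a,1)y\|_\epsilon$ does not tend to $0$.*

*(b) $X$ is tame.*

*Proof.* (a) Choose $b$ with $\tau(u_0)\ne0$, and then $y,y'$ with $\langle\mathcal Y_\rho(u_0,1)y|y'\rangle\neq0$. The exponents in (1.3) are distinct and imaginary, so (1.3) does not tend to $0$. Apply the Cauchy–Schwarz inequality to (1.2).

(b) Let $L_0a=ha$ with $\mathrm{Re}\,h=0$. Boundedness of $\alpha$ shows that the components of $\mathcal Y_\alpha(a,1)y$ are square-summable for every $y$. We have
$$\mathcal Y_\alpha(L_{-1}a,1)y=(L_0-h)\mathcal Y_\alpha(a,1)y-\mathcal Y_\alpha(a,1)L_0y .$$
The numbers $\epsilon^2\Delta^2t^\Delta$ are uniformly bounded and tend to $0$ for fixed $\Delta$. By dominated convergence, $\|\mathcal Y_\alpha(\epsilon^{L_0}L_{-1}a,1)y\|_\epsilon\to0$ for all $y$. So $L_{-1}a=0$ by (a). ∎

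**Proposition 1.6.** *If $M\in\mathcal C_1$ is irreducible and unitary, then $P=M\boxtimes\overline M$ is tame.*

*Proof.* Here $M'\cong\overline M\in\mathcal C_1$, so $M$ is dualizable. Let $\rho=1\otimes e_M:P\boxtimes M\to M$. By duality, $\rho^\dagger=\rho(s\otimes1)$ for some $s:\overline P\to P$. Since $\rho(1\otimes\rho)=\rho(m\otimes1)$, the faithful morphism $\rho$ has channel $P$.

Lemma 1.4 gives $w_P^2=O(w_P)$. So $w_P$ is bounded, and hence so are $\rho$ and $\rho^\dagger$. Apply lemma 1.5 with $\alpha=\rho$, $\beta=\rho^\dagger$, $f=m$ and $\tau=e'$. ∎

*Proof of the "if" part of theorem 0.3.* Let $\mathcal T$ be the class of tensor products in the statement. Its members are dualizable, and it is closed under $\boxtimes$, conjugates and contragredients.

For $X\in\mathcal T$, the evaluation $\alpha:X\boxtimes X'\to V$ is faithful, so $w_X^2=O(w_{\overline X\boxtimes X})$. Iterate this estimate. The lower bound on weights forces $g\ge0$ throughout $\mathcal T$. The bound on Jordan blocks then forces $k=0$ whenever $g=0$. So every $w_X$ is bounded.

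Hence $\alpha$ and $\beta=\kappa_{X'}^\dagger$ are bounded. Moreover, $\beta^\dagger(1\otimes\alpha)=1_{X'}\otimes\alpha$ is faithful by section 1.2. Lemma 1.5, with $f=1$ and $\tau=\alpha\sigma$, shows that every $X\in\mathcal T$ is tame.

Now take $X=M$ and $0\ne a\in M$. Since $\overline M\boxtimes M$ is tame, the limit
$$\lim\big\langle\mathcal Y_\alpha(\epsilon^{L_0}a,1)y\,\big|\,\mathcal Y_\alpha(\epsilon^{L_0}a,1)y'\big\rangle_\epsilon$$
is an invariant form on $M'$. It is positive semidefinite, and it is nonzero by lemma 1.5(a). By irreducibility it is definite. So $M'$ is unitarizable, and hence so is $M$. ∎

The "only if" part follows from the next theorem.

### 1.4 The unitary tensor structure

**Theorem 1.7.** *The unitary modules in $\mathcal C_1$ form a unitary braided tensor category, whose $*$-operation is the Hilbert space adjoint. The evaluations $e_M$ are standard, and every $\beta:M\boxtimes N\to W$ satisfies*
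$$\beta^\dagger=(e_M\otimes1)(1\otimes\beta^*).\tag{1.4}$$

*Proof.* Step 1. Let $M$ be irreducible. Put $T=M\boxtimes N$ and $\alpha=e_M\otimes1:\overline M\boxtimes T\to N$. Then $\alpha^\dagger$ is a module map $\Lambda:T\to T^\dagger$. It is onto by lemma 1.2. Thus $\dim T_h\ge\dim T_{\bar h}$ for all $h$, and $\Lambda$ is bijective.

We have $\alpha^\dagger(1\otimes\alpha)=\Lambda(\rho\otimes1)$, so $\alpha$ has the tame channel $P=M\boxtimes\overline M$. Also $\mathrm{Hom}(V,P)=\mathbb C\,\mathrm{coev}$. For a lowest weight unit vector $x\in M$, formula (1.3) gives
$$\lim\|\mathcal Y_\alpha(\epsilon^{L_0}\bar x,1)y\|^2_\epsilon=c\,\langle\Lambda y|y\rangle,\tag{1.5}$$
where $u_0=c\,\mathrm{coev}(\Omega)$. The constant $c$ is independent of $N$, and it is nonzero because $e'(u_0)\neq0$.

For $N=V$ we have $\alpha^\dagger=\kappa_M$, so $\Lambda$ is the inner product of $M$. Hence $c>0$, and $\Lambda$ is an inner product for every $N$. For reducible $M$ we take orthogonal sums.

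Step 2. With this inner product, the identity of $M\boxtimes N$ has adjoint intertwining operator $e_M\otimes1$. This implies (1.4). The form $\Lambda$ is preserved by tensor products of unitaries, so $(f\otimes g)^*=f^*\otimes g^*$. Formula (1.4) shows that both unit constraints are unitary. Applied to $\beta=e_M$, it shows that $e_M^*$ is the coevaluation matching $e_{\overline M}$.

For irreducible $M$, the conjugate of $e_M$ is $e_{\overline M}$ times a phase. So (1.5) is unchanged by conjugation, and $\|\bar\gamma\|=\|\gamma\|$ for every $\gamma:M\boxtimes N\to Q$. In particular $\|e_M\|=\|e_{\overline M}\|$, which is standardness.

Step 3. Suppose that $\delta(\gamma\otimes1)=\alpha(1\otimes\beta)$, where $\gamma:M\boxtimes N\to Q$. Take the adjoint of the fusion relation, and use the Möbius covariance formula
$$R_\zeta\,\mathcal Y(a,z-\zeta)=\mathcal Y\big(R_za,e^{-\mathbf i\pi}(\zeta^{-1}-z^{-1})\big)R_\zeta$$
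followed by skew-symmetry. These are identities of expansions in $z-\zeta$, and the expansions converge for small $z-\zeta$. The result is
$$\delta^\dagger(\bar\gamma\sigma^{-1}\otimes1)=\beta^\dagger(1\otimes\alpha^\dagger).$$
Let $\gamma':Q\to M\boxtimes N$ be the transpose of $\bar\gamma\sigma^{-1}$. By (1.4), the last equation says that $(\gamma'\otimes1)\delta^*=(1\otimes\beta^*)\alpha^*$.

Taking the third module to be $V$ gives $\gamma'=\gamma^*$. Taking $\beta,\gamma,\delta$ to be identities then shows that the associator is unitary. Finally, transposition with standard evaluations is isometric, so $\|\bar\gamma\sigma^{-1}\|=\|\gamma\|=\|\bar\gamma\|$ for all $\gamma$. Hence $\sigma$ is unitary. ∎

## 2 Commutative ind-algebras, their unitary structures and representations

In this chapter $\mathcal C$ is any **unitary braided tensor category**: a rigid $C^*$-tensor category with simple unit $\mathbf 1$, direct sums, subobjects, and a unitary braiding $\sigma$. We use standard evaluations $\mathrm{ev}_X:\overline X\boxtimes X\to\mathbf 1$, dimensions $d_X$, and the canonical twist $\vartheta$ [LR97]. The conjugate $\bar f$ of a morphism is the transpose of $f^*$.

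Put $\mathsf M_{X,Y}=\sigma_{Y,X}\sigma_{X,Y}$. We say that $X$ **centralizes** $Y$ if $\mathsf M_{X,Y}=1$, and that $X$ is **transparent** if it centralizes every object. Tensor subcategories are full and closed under duals and subobjects. The objects of $\mathrm{Ind}\,\mathcal C$ are arbitrary direct sums of objects of $\mathcal C$.

### 2.1 Simple algebras and unitary structures

Let $(A,\mu,\iota)$ be a commutative algebra in $\mathrm{Ind}\,\mathcal C$, and put $F(X)=\mathrm{Hom}(X,A)$. For $a\in F(X)$ and $b\in F(Y)$, write $ab=\mu(a\otimes b)\in F(X\boxtimes Y)$.

We assume that $A$ is **haploid**, meaning $F(\mathbf 1)=\mathbb C\iota$. Then $(b,a)\iota=ba\circ\mathrm{ev}_X^*$ defines a pairing $F(\overline X)\times F(X)\to\mathbb C$. We call $A$ **simple** if it has no proper nonzero ideal. For a tensor subcategory $\mathcal C'$, let $A\cap\mathcal C'$ be the sum of the isotypic components of $A$ lying in $\mathcal C'$.

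**Lemma 2.1.** *$A$ is simple if and only if these pairings are nondegenerate. In that case each $A\cap\mathcal C'$ is a simple algebra, the product $F(X)\otimes F(Y)\to F(X\boxtimes Y)$ is injective, and $\dim F(X)<\infty$.*

*Proof.* The radical of the pairings is an ideal. It contains every ideal not containing $\iota$. This proves the equivalence and the claim on $A\cap\mathcal C'$.

Multiplying $aa'$ on the left by $b\in F(\overline X)$ and contracting gives $(b,a)a'$. This proves injectivity.

Braids act on the subspace $F(X)^{\otimes n}\subset F(X^{\boxtimes n})$ by permutations. If $\dim F(X)\ge n$, these permutations are linearly independent. So $n!\le\dim\mathrm{End}(X^{\boxtimes n})\le d_X^{2n}$, which fails for large $n$. ∎

**Definition 2.2** (cf. [JP17]). A **unitary structure** on $A$ is a family of antilinear maps $j:F(X)\to F(\overline X)$ such that
$$j(a\circ f)=j(a)\circ\bar f,\qquad j^2=1,\qquad j(ab)=j(b)j(a),\qquad(ja,a)>0\ \text{ for }a\ne0 .$$

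Such a structure is determined by its values on the simple summands of $A$. So the notion does not depend on the ambient category.

**Proposition 2.3.** *A simple algebra $A$ has a unitary structure in each of the following cases.*

*(a) $A$ has finite length.*

*(b) $\mathcal C$ is finitely generated and symmetric, with trivial twist.*

*Proof.* (a) By [CGGH23] section 3, a haploid algebra with nondegenerate pairing is isomorphic to a Q-system. By [Gui22] section 2.4, $\iota^*\mu$ is then a standard evaluation making $A$ self-dual, and $\bar\mu=\mu$. Put $j(a)=\bar a$.

(b) By [DR89], $\mathcal C=\mathrm{Rep}(K)$ for a compact Lie group $K$. Let $G$ be its complexification. Since $A$ has countable dimension, it has a character. This gives an equivariant homomorphism $A\to\mathcal O(G)$, which is injective by simplicity.

Write $A$ as an increasing union of finitely generated $G$-stable subalgebras $A_n$. Each $\mathrm{Spec}\,A_n$ has a dense orbit $G/H_n$, and $H_n=H$ for large $n$. For such $n$, the ideal of the boundary of this orbit generates the unit ideal of $A$, hence of some $A_m$. So $\mathrm{Spec}\,A_m$ maps into $G/H$ and has no orbit of smaller dimension. Therefore $A=A_m=\mathcal O(G/H)$, and $G/H$ is affine.

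By Matsushima's theorem, $H$ is reductive. A maximal compact subgroup $L\subset H$ is therefore Zariski dense in $H$. By Cartan's theorem, we may conjugate $L$ into $K$. Then $A$ is the algebra of representative functions on $K/L$, and complex conjugation is a unitary structure. ∎

### 2.2 Unitary tensor categories of modules

Let $B$ be a simple algebra. As in [KO02], its left modules form a monoidal category under $\boxtimes_B$, and $\Phi X=B\boxtimes X$ is a faithful monoidal functor. The braiding induces a half-braiding $\Phi X\boxtimes_BN\to N\boxtimes_B\Phi X$, natural in $N$.

A module $N$ is **local** if its action is invariant under $\mathsf M_{B,N}$. Equivalently, this half-braiding is natural for all module maps $\Phi X\to\Phi Y$. Local modules form a braided category, with braiding induced by $\sigma$.

**Proposition 2.4.** *Let $j$ be a unitary structure on $B$. Every $B$-module is a direct sum of irreducible ones, and those of finite length form a unitary tensor category $\mathcal C_B$. The functor $\Phi$ is unitary and preserves standard evaluations. For $a\in F(X)=\mathcal C_B(\Phi X,B)$ one has $j(a)=\bar a$. The local modules in $\mathcal C_B$ form a unitary braided tensor category $\mathcal C_B^0$.*

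*Proof.* The map $T\mapsto\hat T=\Phi(\mathrm{ev}_Y)(1\otimes T)$ identifies $\mathrm{Hom}_B(\Phi X,\Phi Y)$ with $F(\overline Y\boxtimes X)$. Define $T^*$ by $\widehat{T^*}=j(\hat T)$.

The element $\widehat{ST}$ is $\hat S\hat T$ with its two middle legs contracted. Similarly, $\widehat{1\otimes T}$ is $\hat T$ with an evaluation inserted. So definition 2.2 gives
$$(ST)^*=T^*S^*,\qquad(1\otimes T)^*=1\otimes T^*,\qquad\Phi(f)^*=\Phi(f^*),\qquad j(a)=\bar a.$$
By naturality of the half-braiding, $T\otimes1=\Phi(\sigma)(1\otimes T)\Phi(\sigma)^{-1}$. Since $\sigma$ is unitary, $(T\otimes1)^*=T^*\otimes1$.

Closing up $T^*T$ with $\mathrm{ev}_X$ gives $(j\hat T,\hat T)$, which is positive for $T\ne0$. Hence the free modules form a $C^*$-tensor category with finite-dimensional morphism spaces. They are compact projective generators with semisimple endomorphism algebras. So every module is a direct sum of summands of free modules, and $\mathcal C_B$ is their idempotent completion.

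For simple $X$, the morphism $\mathrm{ev}_{\overline X}\sigma$ equals $\mathrm{ev}_X$ times a phase. With the formula for $T\otimes1$, this shows that the left and right traces on $\mathrm{End}(\Phi X)$ agree. So $\Phi(\mathrm{ev}_X)$ is standard.

The naturality condition defining locality passes to duals by taking transposes. Finally, for local $M\subset\Phi X$ and $N\subset\Phi Y$, naturality in both variables shows that the braiding of $M$ and $N$ is a restriction of the unitary $\Phi(\sigma_{X,Y})$. ∎

### 2.3 Finiteness of the adjoint subcategory

Fix a self-dual object $X$ generating $\mathcal C$, and put $d=d_X$. Let $m_n(Y)$ be the multiplicity of a simple object $Y$ in $X^{\boxtimes n}$. Then $p_n(Y)=m_n(Y)d_Y/d^n$ is a probability distribution. The next lemma is the amenability theorem of Longo–Roberts [LR97]; we include a short proof.

**Lemma 2.5.** $\limsup_np_n(\mathbf 1)^{1/n}=1$.

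*Proof.* Let $N_{YZ}=\dim\mathrm{Hom}(Z,X\boxtimes Y)$. This matrix is symmetric and irreducible, so $\|N\|=\limsup m_n(\mathbf 1)^{1/n}\le d$. We must show $\|N\|\ge d$.

Number the strands of $X\boxtimes X^{\boxtimes n}$ by $0,\dots,n$, and let $\mathrm{tr}$ be the normalized trace. Let $e_1$ be the Jones projection on strands $0,1$, and put $e_{k+1}=\sigma_ke_k\sigma_k^{-1}$, where $\sigma_k$ braids strands $k,k+1$.

The projection $e_k$ is conjugate, by a braid of strands $0,\dots,k-1$, to the Jones projection on strands $k-1,k$. Hence $\mathrm{tr}(e_k)=d^{-2}$ and $\mathrm{tr}(e_le_k)=d^{-4}$ for $l<k$. So $h=\frac{d^2}n\sum_ke_k$ satisfies $\mathrm{tr}((h-1)^2)=(d^2-1)/n$.

Let $q_{YZ}$ be the projection on which the last $n$ strands have type $Y$ and all strands together have type $Z$. It commutes with $\sigma_1,\dots,\sigma_{n-1}$. Therefore
$$\mathrm{tr}(q_{YZ})=\frac{m_n(Y)N_{YZ}d_Z}{d^{n+1}},\qquad\mathrm{tr}(q_{YZ}h)=d^2\,\mathrm{tr}(q_{YZ}e_1)=\frac{m_{n-1}(Z)N_{YZ}d_Y}{d^n}.$$
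These two probability distributions have $\ell^1$-distance at most $d/\sqrt n$. So the sum of their geometric means tends to $1$. This sum is $d^{-1}\sum N_{YZ}\sqrt{p_n(Y)p_{n-1}(Z)}$, which is at most $\|N\|/d$. ∎

Let $\mathcal C_{\mathrm{ad}}$ be the tensor subcategory generated by all $Z\boxtimes\overline Z$ with $Z$ simple.

**Proposition 2.6.** *Suppose that $\mathcal C$ is finitely generated, and that $\mathbf 1$ is its only transparent simple object with trivial twist. Then $\mathcal C_{\mathrm{ad}}$ has finitely many simple objects.*

*Proof.* A transparent simple object has twist $\pm1$. So the hypothesis implies that such objects are invertible, and that there are at most two. If a transparent simple $W$ occurs in $Y\boxtimes\overline Y$ with $Y$ simple, then $Y\subset W\boxtimes Y$. This forces $\vartheta_W=1$, so $W=\mathbf 1$.

Let $s(Z,Y)$ be the normalized trace of $\mathsf M_{Z,Y}$. It is symmetric. For simple $Y$ it is multiplicative in $Z$, and $s(\overline Z,Y)=\overline{s(Z,Y)}$. Take $X=X_0\boxtimes X_0$, where $X_0\supset\mathbf 1$ is a self-dual generator. For simple $Y$ we then have $s(X,Y)\in[0,1]$, with $s(X,Y)=1$ exactly when $Y$ is transparent.

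Step 1. Choose $\eta>0$ such that $\|\mathsf M_{X,W}-1\|>2\eta$ for each of the finitely many nontransparent simple $W\subset X\boxtimes X$. Put $\epsilon=\eta^2/2d^2$, and let $\mathcal P$ be the set of simple $Y$ with $s(X,Y)>1-\epsilon$. We claim that each $Y\in\mathcal P$ centralizes $\mathcal C_{\mathrm{ad}}$.

Every summand of $X\boxtimes Y$ has dimension at least $d_Y/d$. So nonzero projections in $\mathrm{End}(X\boxtimes Y)$ have normalized trace at least $d^{-2}$. Hence
$$\|\mathsf M_{X,Y}-1\|^2\le2d^2(1-s(X,Y))<\eta^2 .$$
The same holds for $\overline Y$. The hexagon axiom then gives $\|\mathsf M_{X,W}-1\|<2\eta$ for all $W\subset Y\boxtimes\overline Y$.

So $\mathbf 1$ is the only simple summand common to $Y\boxtimes\overline Y$ and $X\boxtimes X$. For simple $Z\subset X$ it follows that $Z\boxtimes Y$ is simple, so $\mathsf M_{Z,Y}$ is scalar. Since $X$ generates, $\mathsf M_{Z,Y}$ is scalar for every simple $Z$. The scalars for $Z$ and $\overline Z$ are mutually inverse, which proves the claim.

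Step 2. Compute $s(X^{\boxtimes k},X^{\boxtimes n})$ in two ways:
$$\sum_Yp_n(Y)s(X,Y)^k=\sum_Zp_k(Z)s(Z,X)^n\ge p_k(\mathbf 1).$$
By lemma 2.5 we can choose $k$ with $\delta:=p_k(\mathbf 1)-(1-\epsilon)^k>0$. Then $p_n(\mathcal P)\ge\delta$ for all $n$.

Step 3. Let $R$ be a direct sum of $r$ distinct simple objects of $\mathcal C_{\mathrm{ad}}$. By steps 1 and 2,
$$\delta\le\sum_Yp_n(Y)|s(R,Y)|^2=s(R\boxtimes\overline R,X^{\boxtimes n}).$$
As $n\to\infty$, the right side tends to the dimension of the transparent part of $R\boxtimes\overline R$ divided by $d_R^2$. This is at most $2r/r^2$. So $r\le2/\delta$. ∎

### 2.4 Existence of unitary structures

**Proposition 2.7.** *A simple algebra $A\ne\mathbf 1$ has a subalgebra $B\ne\mathbf 1$ admitting a unitary structure.*

*Proof.* Choose a simple summand $Y\ne\mathbf 1$ of $A$. By lemma 2.1 we may assume that $Y$ generates $\mathcal C$. Let $\mathcal S$ be the subcategory of transparent objects with trivial twist. If $A\cap\mathcal S\ne\mathbf 1$, intersect $A$ with a suitable finitely generated subcategory of $\mathcal S$ and apply proposition 2.3(b). So assume that $A\cap\mathcal S=\mathbf 1$.

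Step 1. We form the crossed product of [Müg00]. By [DR89], $\mathcal S=\mathrm{Rep}(K)$ for a compact group $K$. The algebra $\mathcal O$ of representative functions on $K$ is transparent and has a unitary structure. By proposition 2.4, $\mathcal D=\mathcal C_{\mathcal O}$ is a finitely generated unitary braided tensor category. The functor $\Phi$ is braided and preserves twists. For simple $X$, the object $\Phi X$ is a multiple of $\mathbf 1$ if $X\in\mathcal S$, and does not contain $\mathbf 1$ otherwise.

Translations of $\mathcal O$ give an action of $K$ on $\mathcal D$ by braided autoequivalences. The invariants in $\mathrm{End}(\Phi X)=\mathrm{Hom}(X,\mathcal O\boxtimes X)$ are $\mathrm{End}(X)$. The projections of $\Phi X$ onto its transparent part and onto its $\mathcal D_{\mathrm{ad}}$-part are invariant. For simple $X$, each is therefore $0$ or $1$.

Consequently, a transparent simple object of $\mathcal D$ with trivial twist comes from $\mathcal S$, and so equals $\mathbf 1$. By proposition 2.6, $\mathcal D_{\mathrm{ad}}$ has finitely many simple objects.

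Step 2. The algebra $\Phi A$ is haploid because $A\cap\mathcal S=\mathbf 1$. The pairing of $A$ puts conjugate isotypic components in duality, and $\Phi$ preserves dualities. So $\Phi A$ is simple.

Let $\mathcal C_0$ consist of the objects that $\Phi$ sends into $\mathcal D_{\mathrm{ad}}$. By step 1, $\Phi(A\cap\mathcal C_0)=\Phi A\cap\mathcal D_{\mathrm{ad}}$. This has finite length by lemma 2.1, and hence so does $A\cap\mathcal C_0$. If $A\cap\mathcal C_0\ne\mathbf 1$, we are done by proposition 2.3(a).

Step 3. We rule out the remaining case $\Phi A\cap\mathcal D_{\mathrm{ad}}=\mathbf 1$. Let $a:Z\to\Phi A$ be nonzero with $Z$ simple, and choose a nonzero $b:\overline Z\to\Phi A$. The products $ab$ and $ba$ are nonzero and take values in $\mathbf 1$. So they are nonzero multiples of the two evaluations.

The equation $(ab)a=a(ba)$ then says that $\mathrm{ev}_{\overline Z}\otimes1$ is a multiple of $1\otimes\mathrm{ev}_Z$. Bending the last strand shows that the identity of $Z\boxtimes\overline Z$ factors through $\mathbf 1$. Thus $Z$ is invertible.

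For two such embeddings $a,a'$, commutativity gives $aa'\circ\mathsf M=aa'\neq0$. Since $\mathsf M$ is scalar, $\mathsf M=1$. Hence $\Phi Y$ centralizes itself, and so does $Y$. As $Y$ generates $\mathcal C$, it is transparent.

Suppose that $\vartheta_Y=-1$. The symmetrizer on $Y^{\boxtimes n}$ then has trace $d_Y(d_Y-1)\cdots(d_Y-n+1)/n!$, which is nonpositive for some $n$. But it is a nonzero projection, since it fixes $a^n\ne0$ for $0\ne a\in F(Y)$. So $\vartheta_Y=1$ and $Y\in\mathcal S$, contrary to $A\cap\mathcal S=\mathbf 1$. ∎

*Proof of theorem 0.2.* Start from a subalgebra with a unitary structure, for example $\mathbf 1$. Unitary structures pass to increasing unions. By Zorn's lemma, there is a maximal pair $(B,j)$ extending the given one.

Suppose that $B\ne A$. Since $A$ is commutative, it is a local $B$-module and a commutative algebra in $\mathrm{Ind}\,\mathcal C_B^0$. There it is haploid, simple and nontrivial. Proposition 2.7, applied in $\mathcal C_B^0$, gives a subalgebra $B_1\supsetneq B$ with a unitary structure $j_1$ in $\mathcal C_B$.

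We have $\mathrm{Hom}(X,B_1)=\mathrm{Hom}_B(\Phi X,B_1)$, compatibly with products. Since $\Phi$ is unitary and preserves standard evaluations, $j_1$ is also a unitary structure on $B_1$ in $\mathcal C$. For $a\in\mathcal C_B(\Phi X,B)$ we have $j_1(a)=\bar a=j(a)$. This contradicts maximality. ∎

## 3 Complete unitarity of discrete VOA extensions

### 3.1 Proof of theorem 0.1

Let $\mathcal C$ be the category of theorem 1.7. It is semisimple and its objects are finitely generated. So an intertwining operator from two objects of $\mathcal C$ into a discrete module has only finitely many nonzero components. Thus $\mathcal C$ satisfies the hypotheses of [CMY22] theorem 1.1.

By theorems 1.3 and 1.4 of that paper and [CKM24], $U$ is a commutative algebra $A$ in $\mathrm{Ind}\,\mathcal C$. The $U$-modules discrete over $V$ are the local $A$-modules, with the same braided tensor structure. The $U$-intertwining operator $\mathcal Y_\alpha$ of $\alpha:M\boxtimes_AN\to T$ is the $V$-intertwining operator of the composite $M\boxtimes N\to T$.

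Since $U$ is unitarizable over $V$, its weights are nonnegative, $L_1U_1=0$, and $U_0$ is killed by $L_{-1}$. So $U_0$ is central, and $U_0=\mathbb C\Omega$ by simplicity. Hence $A$ is haploid and simple. Choose a unitary structure on $A$ by theorem 0.2, and let $\mathcal D=\mathcal C_A$.

**Step 1: inner products.** Let $\mathsf E:\mathcal D(\Phi X,\Phi Y)\to\mathcal C(X,Y)$ be the orthogonal projection for the trace inner product. It is a $\mathcal C$-bimodule map, and it commutes with adjoints and with bending strands.

For $f\in\mathcal D(\Phi X,N)$, let $f_0:X\to N$ be the corresponding $V$-module map. As a $V$-module, $N=\bigoplus_X\mathcal D(\Phi X,N)\otimes X$, with $X$ running over the simple objects. So $N$ has a unique $V$-invariant inner product satisfying
$$g_0^*f_0=\mathsf E(g^*f)\qquad\text{for all }f,g .$$
The $*$-operation of $\mathcal D$ is the adjoint for these inner products. The inner product of $U$ extends that of $V$.

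**Step 2: adjoint intertwining operators.** For $M\in\mathcal C_A^0$ with standard dual $M^\vee$, define an antiunitary $C_M:M\to M^\vee$ by $C_M(f_0x)=(\bar f)_0\bar x$. For $\alpha:M\boxtimes_AN\to T$, put $\alpha'=(\mathrm{ev}_M\otimes1)(1\otimes\alpha^*)$. We claim that
$$\mathcal Y_{\alpha'}(C_Mw,z)=\mathcal Y_\alpha(R_zw,1/z)^\dagger .\tag{3.1}$$

Take $f:\Phi X\to M$, $g:\Phi Y\to N$ and $h:\Phi Z\to T$. Then $h_0^*\mathcal Y_\alpha(f_0\,\cdot\,,z)g_0$ is the $V$-intertwining operator of $\gamma=\mathsf E(h^*\alpha(f\otimes g))$. Similarly, $g_0^*\mathcal Y_{\alpha'}((\bar f)_0\,\cdot\,,z)h_0$ is that of
$$\mathsf E\big(g^*\alpha'(\bar f\otimes h)\big)=\mathsf E\big((e_X\otimes1)(1\otimes(f^*\otimes g^*)\alpha^*h)\big)=(e_X\otimes1)(1\otimes\gamma^*).$$
This equals $\gamma^\dagger$ by (1.4). As $f,g,h$ are arbitrary, (3.1) follows.

**Step 3: unitarity of $U$ and its modules.** Put $\Theta=C_U$. It is an involution extending the PCT operator of $V$. For the left unit $\alpha:A\boxtimes_AN\to N$ we have $\alpha'=\alpha$. So (3.1) reads
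$$Y_N(\Theta u,z)=Y_N(R_zu,1/z)^\dagger .\tag{3.2}$$

By [Li94], $U$ has an invariant bilinear form with $(u,\Omega)=\langle u|\Omega\rangle$. Applying (3.2) to $\Omega$ gives $(u,v)=\langle u|\Theta v\rangle$. Hence
$$\langle u|\Theta Y(a,z)v\rangle=(Y(R_za,1/z)u,v)=\langle u|Y(\Theta a,z)\Theta v\rangle .$$
So $\Theta$ is an antilinear automorphism. By (3.2), $U$ is a unitary VOA and every $N\in\mathcal C_A^0$ is a unitary $U$-module. Together with proposition 2.4, this proves (b) and the existence in (a).

**Step 4: positivity.** For the right unit $\kappa_M$ we have $\kappa_M'=\mathrm{ev}_M$. By (3.1), $\mathcal Y_{\mathrm{ev}_M}(C_Mw,z)=\mathcal Y_{\kappa_M^\dagger}(\bar w,z)$. Both sides are faithful intertwining operators of $U$. By the Jacobi identity, $\bar w\mapsto C_Mw$ is therefore an isomorphism of $U$-modules $\overline M\to M^\vee$.

Under this identification, $\mathrm{ev}_M$ is the annihilation operator of $M$, and (3.1) says that $\alpha'=\alpha^\dagger$. Choose coisometries $\alpha_i$ from $M\boxtimes_AN$ onto irreducible modules, with $\sum_i\alpha_i^*\alpha_i=1$. Then
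$$\mathrm{ev}_M\otimes1_N=\sum_i\alpha_i^\dagger(1\otimes\alpha_i).$$
This is the fusion relation defining $\Lambda$ ([Gui22] definition 1.7), with the identity as coefficient matrix. So $\Lambda$ is positive definite and agrees with the inner product of $M\boxtimes_AN$. This proves (c).

**Step 5: uniqueness.** We argue as in [CKLW18]. Suppose that two unitary inner products on $U$ extend that of $V$, with PCT operators $\Theta_1,\Theta_2$. Then $\langle u|v\rangle_2=\langle u|gv\rangle_1$ for the automorphism $g=\Theta_1\Theta_2$, which fixes $V$ pointwise. Thus $g$ is diagonalizable with positive eigenvalues. So $g^{1/2}$ is an automorphism fixing $V$, and it carries one inner product to the other. ∎

### 3.2 Applications

The first application makes no unitarity assumption on modules.

**Corollary 3.1.** *Let $\mathcal F$ be a finite set of irreducible $C_1$-cofinite $V$-modules, closed under contragredients, whose tensor products are direct sums of members of $\mathcal F$. Then every member of $\mathcal F$ is unitarizable. Theorem 0.1 applies to every simple extension of $V$ which is a direct sum of such modules.*

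*Proof.* Using the braiding, each tensor product in theorem 0.3 is a direct sum of modules $W_1\boxtimes\overline{W_2}$ with $W_1,W_2\in\mathcal F\cup\{V\}$. There are finitely many of these, so the condition of that theorem holds. ∎

For regular $V$ and $U=V$, this recovers the complete unitarity theorem of [OA26].

**Corollary 3.2.** *Let $U$ be a simple unitary VOA which is discrete over a unitary conformal subalgebra $V$. Every simple subalgebra $U_1$ with $V\subset U_1\subset U$ is carried to a unitary subalgebra by an automorphism of $U$ fixing $V$ pointwise.*

*Proof.* By theorem 0.2, choose a unitary structure on $U_1$ and extend it to $U$. The resulting PCT operator preserves $U_1$. Now use the uniqueness in theorem 0.1(a). ∎

**Corollary 3.3.** *Let $V=V_0\otimes H\otimes L(1,0)^{\otimes m}$, where $V_0$ is simple, regular and unitary, and $H$ is a unitary Heisenberg VOA. Theorem 0.1 applies to every simple extension of $V$ which is a direct sum of modules*
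$$W\otimes F_\lambda\otimes L(1,k_1^2/4)\otimes\cdots\otimes L(1,k_m^2/4),$$
*where $W$ is an irreducible $V_0$-module, $F_\lambda$ is a Fock module with real $\lambda$, and $k_i\in\mathbb Z_{\ge0}$.*

*Proof.* Each factor is unitarizable and $C_1$-cofinite, and both properties pass to tensor products. ∎

Neither half of the discreteness hypothesis can be omitted from theorem 0.1(a).

- **$C_1$-cofiniteness.** Let $U$ be the universal affine VOA of $\mathfrak{sl}_2$ at an irrational level $k>1$. It is simple, and it is not unitary since $k\notin\mathbb Z$. Its Virasoro subalgebra $V$ has $c=3k/(k+2)>1$, so $V$ is simple and unitary. For $c>1$ and $h>0$, Verma modules are irreducible and unitary. Using the invariant form of $U$, one splits them off $V^\perp$ weight by weight. So $U$ is unitarizable as a $V$-module.

- **Unitarizability.** Let $V$ be the unitary Heisenberg VOA of rank two, and let $\lambda=(\sqrt3,\mathbf i)$. Then $(\lambda,\lambda)=2$, so $U=\bigoplus_{n\in\mathbb Z}F_{n\lambda}$ is a simple CFT-type extension with $C_1$-cofinite summands. A Hermitian current of $V$ has a zero mode with nonreal eigenvalues on $U$. So the unitary structure of $V$ does not extend.
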